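# Equity and efficiency in strategy-proof assignment with unrestricted payments and non-quasilinear preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the assignment of $n$ distinct objects to $n$ agents, with payments of either sign and preferences that may exhibit income effects. On the domain of all classical preferences, we find every strategy-proof mechanism that is anonymous and every one that is Pareto efficient. For a strategy-proof mechanism, three properties are equivalent: anonymity, no envy, and charging the coordinatewise infimum of the Walrasian price vectors in a fixed *reserve set*. The efficient strategy-proof mechanisms are exactly these mechanisms combined with constant personal fees. This is a Green–Laffont–Holmström theorem for assignment without quasilinearity. No participation, subsidy, continuity or group incentive axiom is imposed. The characterization by no envy extends to identical objects and to auctions with more agents than objects.

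## 1 Introduction

Rooms are assigned to housemates, jobs to employees, and time slots to firms. In such problems everyone receives one object, and money compensates those who receive the worse ones. Subsidies are therefore natural, and there may be no outside option that fixes the level of payments. Which mechanisms make truthful reporting a dominant strategy and are also fair, or efficient?

With quasilinear preferences, the efficient strategy-proof mechanisms are the Groves mechanisms (Green and Laffont, 1977; Holmström, 1979). With income effects, the minimum Walrasian equilibrium price (MWEP) mechanism remains efficient, envy-free and strategy-proof (Demange and Gale, 1985; Sun and Yang, 2003). Its known characterizations add bounds on payments or incentive constraints for coalitions. To our knowledge, the full class of efficient strategy-proof mechanisms has not been identified, and neither has the anonymous or the envy-free class. We identify all three.

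A *reserve set* is a closed, upward closed set of price vectors. The associated mechanism charges for each object its lowest price among the Walrasian price vectors in that set. Ordinary reserve prices correspond to an orthant. We show that these are the only strategy-proof and anonymous mechanisms (Theorem 1). Thus, among strategy-proof mechanisms, ignoring the agents' names already forces efficiency and no envy.

If anonymity is replaced by efficiency, the only additional freedom is a constant fee for each agent (Theorem 2). The Groves class allows an arbitrary function of the other agents' reports in every payment. Income effects reduce this freedom to one common set and $n$ numbers. As a result, a designer who must cover a given cost cannot improve on fixed reserve prices and fees by rebating surplus revenue (Corollary 2).

The method comes from Kazumura, Mishra and Serizawa (2026). They replace agents one at a time by agents with income effects who can demand only two objects. They use fairness by letting one agent copy another, and they finish by counting agents and objects. Their argument is anchored by individual rationality and no subsidy. We have no such anchor, so we must first bound the prices that an agent can face and then recover the reserve set from the mechanism.

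## 2 Related literature

Our model is that of Svensson (1983) and Alkan, Demange and Gale (1991). Sun and Yang (2003) and Andersson and Svensson (2008) study the envy-free mechanism with fixed bounds on payments. The closest characterization is due to Svensson (2009): an envy-free and *coalitionally* strategy-proof mechanism satisfying a regularity condition has this form. We require only individual strategy-proofness, drop regularity, and show that anonymity can replace no envy. Under quasilinearity, envy-free Groves mechanisms are characterized by Ohseto (2006) for identical objects and by Pápai (2003) for superadditive valuations.

In auctions with income effects, the MWEP mechanism is characterized by efficiency, strategy-proofness, individual rationality and no subsidy (Saitoh and Serizawa, 2008; Sakai, 2008; Morimoto and Serizawa, 2015). Wakabayashi, Sakai and Serizawa (2025) allow reserve prices and any numbers of agents and objects. For equal numbers of agents and objects, Theorem 2 determines what the first two axioms imply on their own.

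Fairness replaces efficiency in Ashlagi and Serizawa (2012), Adachi (2014) and Tierney (2019), the last two with a continuity axiom. Kazumura et al. (2026) need only equal treatment of equals, together with strategy-proofness, individual rationality, no subsidy and no wastage. They have more agents than objects, and neither their theorem nor our Theorem 1 contains the other.

## 3 Model and definitions

Let $N=\{1,\dots,n\}$ be the set of agents and $M$ the set of objects, with $|M|=n\ge2$. A **bundle** $(a,t)\in M\times\mathbb R$ consists of an object and a payment.

We write $p\ll q$ if $p$ is smaller than $q$ in every coordinate. Two vectors are **ranked** if $p\ll q$ or $q\ll p$. A set is **unranked** if no two of its elements are ranked. The **spread** of $p$ is $\|p\|=\max_ap_a-\min_ap_a$. The indicator vector of $K\subseteq M$ is $\mathbf 1_K$, and $\mathbf 1=\mathbf 1_M$.

### 3.1 Classical preferences

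Agent $i$ has a complete and transitive preference $R_i$ over bundles, with strict part $P_i$ and indifference $I_i$.

**Definition 1.** A preference $R_i$ is **classical** if it is continuous, $(a,t)\,P_i\,(a,t')$ whenever $t<t'$, and for every object $a$ and bundle $z$ there is a number $V^{R_i}(a,z)$ with $(a,V^{R_i}(a,z))\,I_i\,z$.

Let $\mathcal R^C$ be the set of classical preferences. The vectors $V^{R_i}(\cdot,z)$ are the **indifference vectors** of $R_i$. They form a **curve**: a subset of $\mathbb R^M$ whose distinct points are ranked and which each coordinate maps bijectively onto $\mathbb R$. Conversely, every curve defines a classical preference. The **quasilinear** preference with valuation $v\in\mathbb R^M$ has the curve $v+\mathbb R\mathbf 1$. We denote this preference by $v$.

### 3.2 Mechanisms

An **assignment** is a bijection $\mu:N\to M$. An **allocation** $z$ consists of an assignment and a payment for each agent. It is **efficient** if no allocation makes all agents weakly better off and raises weakly more revenue, with one of these comparisons strict. Equivalently, its assignment maximizes
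$$\sum_{i\in N}V^{R_i}(\nu(i),z_i)\tag{1}$$
over assignments $\nu$. A **mechanism** $f$ chooses an allocation at each profile $R\in(\mathcal R^C)^n$, and $f_i(R)$ is the bundle of agent $i$.

**Definition 2.** A mechanism $f$

1. is **strategy-proof** if $f_i(R)\,R_i\,f_i(R_i',R_{-i})$ for all $R,i,R'_i$;
2. is **efficient** if $f(R)$ is efficient at every $R$;
3. is **anonymous** if $f_{\tau(i)}(R')\,I_i\,f_i(R)$ for all $i$ whenever $\tau$ is a permutation of $N$ and $R'_{\tau(j)}=R_j$ for all $j$;
4. is **envy-free** if $f_i(R)\,R_i\,f_j(R)$ for all $R,i,j$;
5. satisfies **equal treatment of equals (ETE)** if $R_i=R_j$ implies $f_i(R)\,I_i\,f_j(R)$.

Anonymity concerns welfare only, so ties may be broken by names.

## 4 Characterizations of the reserve-set mechanisms

For $p\in\mathbb R^M$, the **demand set** $D(R_i,p)$ consists of the objects $a$ with $(a,p_a)\,R_i\,(b,p_b)$ for all $b$. An assignment $\mu$ **supports** $p$ at $R$ if $\mu(i)\in D(R_i,p)$ for all $i$. Let $E(R)$ be the set of supported, or **Walrasian**, price vectors.

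**Definition 3.** A **reserve set** is a nonempty closed set $U\subsetneq\mathbb R^M$ such that $p\in U$ and $p'\ge p$ imply $p'\in U$. Put
$$p^U_a(R)=\inf\{p_a:p\in E(R)\cap U\}\qquad(a\in M).$$
A **$U$-MWEP mechanism** chooses at each $R$ an assignment supporting $p^U(R)$ and charges each agent the price of her object.

Lemma 2 shows that $p^U(R)\in E(R)$, so these mechanisms exist. The vector $p^U(R)$ need not lie in $U$. The set $\{p:p\ge r\}$ gives the MWEP mechanism with reserve prices $r$. The set $\{p:\sum_ap_a\ge c\}$ gives each agent the best bundle she obtains in any envy-free division of the rent $c$, with the designer paying the shortfall.

For $\ell\in\mathbb R^N$, define $R^\ell$ by $(a,t)\,R_i^\ell\,(b,t')$ if and only if $(a,t+\ell_i)\,R_i\,(b,t'+\ell_i)$. A **$(U,\ell)$-MWEP mechanism** applies a $U$-MWEP mechanism to $R^\ell$ and adds the fee $\ell_i$ to the payment of each agent $i$.

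**Theorem 1.** *For a mechanism $f$ on $(\mathcal R^C)^n$, the following are equivalent.*

1. *$f$ is strategy-proof and anonymous.*
2. *$f$ is strategy-proof and envy-free.*
3. *$f$ is strategy-proof and efficient, and satisfies ETE.*
4. *$f$ is a $U$-MWEP mechanism for some reserve set $U$.*

**Theorem 2.** *A mechanism on $(\mathcal R^C)^n$ is strategy-proof and efficient if and only if it is a $(U,\ell)$-MWEP mechanism for some reserve set $U$ and some $\ell\in\mathbb R^N$.*

The characterization by no envy holds more generally. Partition $M$ into classes of identical objects, and let $\Omega$ be the set of vectors that are constant on each class. Optionally, declare one class to be *null*, and keep in $\Omega$ only the vectors that are strictly smallest on that class. Let $\mathcal R^\Omega$ be the set of classical preferences whose curves lie in $\Omega$. With $m$ distinct real objects and $n-m$ null objects, this is the auction model of Kazumura et al. (2026) with no wastage.

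**Theorem 3.** *A mechanism on $(\mathcal R^\Omega)^n$ is strategy-proof and envy-free if and only if it is the restriction of a $U$-MWEP mechanism for some reserve set $U$.*

The proofs are in the appendix. The following examples show the role of the assumptions.

- **Strategy-proofness.** Use reserve prices $0$ if all reports coincide and $-\mathbf 1$ otherwise. This mechanism is anonymous, envy-free and efficient. It is manipulable when all valuations are zero.

- **Anonymity.** ETE alone cannot replace it. Let $n=2$, give agent 2 the bundle $(b,0)$, and give agent 1 the bundle $(a,V^{R_2}(a,(b,0)))$. This mechanism is strategy-proof and satisfies ETE, but it is inefficient.

- **Income effects.** On the quasilinear domain with $n=3$, start from zero reserve prices. Rebate to each agent a third of the infimum of revenue over her own reports (Bailey, 1997; Cavallo, 2006). This mechanism is strategy-proof, anonymous and efficient. At valuations $(1,0,0),(1,0,0),(0,0,0)$, only agent 3 gets a rebate, and she is envied.

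- **Distinct objects.** Take three agents, one real object $o$ and two null objects. Let $\varphi_j(x)$ be the payment for $o$ that $j$ finds equivalent to paying $x$ for a null object. Offer agent $i$ the object at $y_i=\min_{j\ne i}\varphi_j(0)$, or a null object at $x_i=\min_{j\neq i}\varphi_j^{-1}(y_i)$. Label the agents so that $\varphi_1(0)\ge\varphi_2(0)\ge\varphi_3(0)$, and put $c_j=\varphi_j^{-1}(\varphi_3(0))$. Then $x_1=c_2$, $x_2=c_1$ and $c_1\le x_3\le c_3=0$. Give $o$ to whichever of agents 1 and 2 has the smaller $c_j$. Everyone gets a best offer, so the mechanism is strategy-proof and anonymous. There is no envy between the winner and a loser, so it is efficient. But at quasilinear values $3,2,1$, the losers pay $-2$ and $-1$.

The last two examples satisfy ETE, which would force equal fees. Hence both Theorem 1 and Theorem 2 fail in those settings.

## 5 Connection to earlier characterizations

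Earlier characterizations arrive at fixed reserve prices. We now give two reasons for selecting them from our larger class.

Given $U$, let $r_a=\inf_{p\in U}p_a\in[-\infty,\infty)$. Fix an assignment $\mu$, and let each agent $i$ report the valuation $L\mathbf 1_{\{\mu(i)\}}$ with $L>0$. Then $\mu$ is the only efficient assignment, and any given $p\in U$ is Walrasian once $L$ is large. So at these *uncontested profiles*, $p^U$ tends to $r$ as $L\to\infty$.

**Corollary 1.** *Let $f$ be strategy-proof and anonymous. If the $n$ agents can never all gain strictly from a joint misreport, then $f$ is a $U$-MWEP mechanism with $U=\{p:p\ge r\}$ for some $r\in[-\infty,\infty)^M$.*

*Proof.* Take $U$ from Theorem 1, and suppose that some $p\ge r$ lies outside $U$. Adding a positive multiple of $\mathbf 1$ gives a point $v\in\partial U$ with $v\gg r$. If all agents have valuation $v$, the prices are $v$. All of them gain by reporting an uncontested profile with the same assignment and large $L$. ∎

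This recovers the conclusion of Svensson (2009), allowing reserve prices of $-\infty$, with anonymity in place of no envy and without regularity.

**Corollary 2.** *Let $f$ be strategy-proof and either anonymous or efficient, and suppose that its revenue is always at least $c$. Then some MWEP mechanism with fixed reserve prices and fees that sum to $c$ also always raises at least $c$, and makes every agent weakly better off at every profile.*

*Proof.* The mechanism $f$ is $(U,\ell)$-MWEP. Uncontested profiles give $\sum_ar_a+\sum_i\ell_i\ge c$, so $r$ is finite. Choose $r'\le r$ for which equality holds. The set $\{p:p\ge r'\}$ contains $U$, so it yields weakly lower prices, and these are at least $r'$. ∎

By contrast, on the quasilinear domain the rebates in Section 4 improve on zero reserve prices without ever creating a deficit.

## 6 Outline of the proof of Theorems 1 and 2

### 6.1 Menus and twins

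Fix a strategy-proof mechanism and $R_{-i}$. All reports that give object $a$ to agent $i$ lead to the same payment $q^i_a(R_{-i})$. Set this to $\infty$ if no report gives her $a$. The vector $q^i(R_{-i})$ is her **menu**, and she receives a best bundle from it. Our task is to determine the menus.

We use a version of the twin-demand preferences of Kazumura et al. (2026), which build on the favoring preferences of Morimoto and Serizawa (2015).

**Definition 4.** Let $a\ne c$ be objects, $\varphi$ an increasing bijection of $\mathbb R$, and $H>0$. The **twin** with **edge** $\{a,c\}$, **graph** $\varphi$ and **height** $H$ is the preference with indifference vectors
$$w_a=x,\qquad w_c=\varphi(x),\qquad w_b=\min\{x,\varphi(x)\}-H\quad(b\ne a,c),$$
for $x\in\mathbb R$. Its **width**, and that of $\varphi$, is $\sup_x|\varphi(x)-x|$.

A twin is quasilinear exactly when $\varphi$ is a translation. The edges of several twins form a multigraph on $M$. Two parallel edges count as a cycle.

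### 6.2 Outline of the proof

We first locate menus up to a bounded error (Lemma 3). This confines sufficiently high twins to their edges. When the edges of the other agents form a spanning tree, finding a menu reduces to problems with two agents and two positions (Lemma 4). Solving these produces $U$ and $\ell$ (Steps 1–3).

We then pass to arbitrary preferences by a counting argument (Steps 4 and 5). For example, let $M=\{a,b,c\}$, let agent 2 be a twin on $\{b,c\}$, and let agent 3 have any preference. Suppose that agent 1's menu differs from her $(U,\ell)$-MWEP menu. Using income effects if necessary, we make her a twin who reacts to the difference: say she takes $a$, where the MWEP menu would lead her to take $c$. Then agent 3 receives $b$ or $c$. But agent 3 now faces a tree, so her menu is the MWEP menu. Her choice is therefore part of a Walrasian allocation in which agent 1 has $c$ and agent 2 has $b$ or $c$. This places three agents on two objects.

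## 7 Conclusion

With distinct objects and unrestricted income effects, efficiency and anonymity lead to the same strategy-proof mechanisms, up to constant fees. With identical objects, we have characterized the envy-free mechanisms, but Section 4 shows that the anonymous and efficient classes can be larger. Describing those classes remains open.

## Appendix A: Proofs of the theorems

### A.1 Preliminaries

We compare an agent's welfare at two price vectors by her best bundles at them. The first fact is the decomposition lemma of Demange and Gale (1985) and Alkan et al. (1991). The symbol $\wedge$ denotes the coordinatewise minimum.

**Fact 1.** *Let $\mu$ support $p$ and $\nu$ support $p'$. Let $G$ be the set of agents who are strictly better off at $p$, and let $B=\{a:p_a<p'_a\}$. Then $\mu(G)=\nu(G)=B$. The assignment equal to $\mu$ on $G$ and to $\nu$ elsewhere supports $p\wedge p'$.*

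Indeed, $\mu(G)\subseteq B$ and $\nu^{-1}(B)\subseteq G$, so both inclusions are equalities. The combined assignment gives each agent the better of her two bundles.

**Fact 2.** *The boundary of a reserve set is unranked and meets each curve exactly once. Every nonempty unranked set $S$ lies in the boundary of a reserve set.*

To see this, note that $p\in U$ and $p\ll q$ make $q$ an interior point of $U$. A curve is connected, its high points lie in $U$, and its low points do not. For the last claim, take the closure of $S+\mathbb R^M_+$.

Say that $R_{-i}$ **frees $a$ at $p$** if the agents other than $i$ can be matched to $M\setminus\{a\}$ so that each demands her object at $p$. Let $C(R_{-i})$ be the set of vectors at which $R_{-i}$ frees every object. Such vectors underlie the linked allocations of Andersson, Ehlers and Svensson (2014). They also appear in rent division with a secretive roommate (Frick, Houston-Edwards and Meunier, 2019), where existence is likewise obtained by combining a topological argument with Hall's theorem.

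**Lemma 1.** *(i) If $q\in C(R_{-i})$, $R_{-i}$ frees $a$ at $p$, and $p_a\le q_a$, then $p\le q$. (ii) $C(R_{-i})$ is a curve.*

*Proof.* (i) Suppose that $B=\{b:q_b<p_b\}$ is nonempty. Since $a\notin B$, there are $|B|$ agents matched into $B$ at $p$. They are strictly better off at $q$, so at $q$ they demand only objects in $B$. Then no object of $B$ is freed at $q$, a contradiction.

(ii) By (i), distinct points of $C(R_{-i})$ are ranked. It remains to find a point with a prescribed coordinate $p_a=t$. Take $L$ larger than all $|V^{R_j}(b,(a,t))|$. Let $Q$ be the box with $p_a=t$ and $p_b\in[-L,L]$ for $b\ne a$. For probability vectors $x_j$ on $M$, $j\ne i$, put $\zeta_b=\sum_{j\neq i}x_{jb}-(n-1)/n$. Kakutani's theorem gives $p\in Q$ and $x$ such that $p$ maximizes $p\cdot\zeta$ over $Q$ and each $x_j$ is supported on $D(R_j,p)$.

Let $b\ne a$. If $\zeta_b>0$, then $p_b=L$ and nobody demands $b$, a contradiction. So $\zeta_b\le0$ for all $b\ne a$. If some such $\zeta_b$ is negative, then $p_b=-L$ and nobody demands $a$. Then $\zeta_a<0$ as well, contradicting $\sum_{b\in M}\zeta_b=0$. Hence $\zeta=0$.

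Any $k\ge1$ agents therefore demand at least $kn/(n-1)>k$ objects in total. By Hall's theorem, every object is freed at $p$. ∎

Let $q^U(R_{-i})$ be the unique point of $C(R_{-i})\cap\partial U$.

**Lemma 2.** *Fix $R$ and write $q^i=q^U(R_{-i})$. Then $p^U(R)=\bigwedge_iq^i\in E(R)$. The bundles that $i$ receives at the prices $p^U(R)$ under supporting assignments are exactly the bundles $(a,q^i_a)$ with $a\in D(R_i,q^i)$.*

*Proof.* For each $a\in D(R_i,q^i)$, some assignment giving $a$ to $i$ supports $q^i$. So $q^i\in E(R)\cap U$, and $p=\bigwedge_iq^i\in E(R)$ by Fact 1.

Let $\nu$ support some $p'\in U$. Take $q'\in C(R_{-i})$ with $q'_{\nu(i)}=p'_{\nu(i)}$. Lemma 1 gives $p'\le q'$, so $q'\in U$ and hence $q^i\le q'$. Thus $q^i_{\nu(i)}\le p'_{\nu(i)}$ for all $i$. It follows that $p\le p'$, and so $p=p^U(R)$. It also follows that $i$ is weakly better off at $q^i$ than at every $q^j$. She is therefore equally well off at $q^i$ and at $p$.

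Now apply Fact 1 to any $\mu$ supporting $p$ and any $\nu$ supporting $q^i$. Since $i\notin G$, we have $p_{\mu(i)}=q^i_{\mu(i)}$, and so $\mu(i)\in D(R_i,q^i)$. The combined assignment supports $p$ and gives $i$ the object $\nu(i)$, which can be any element of $D(R_i,q^i)$. ∎

Consequently, a mechanism is $(U,\ell)$-MWEP if and only if it is strategy-proof with menus
$$\hat q^i(R_{-i})=q^U(R^\ell_{-i})+\ell_i\mathbf 1.\tag{2}$$
Such a mechanism is efficient by (1), because $V^{R_i}(b,f_i(R))\le p^U_b(R^\ell)+\ell_i$, with equality at her own object.

Call a mechanism **admissible** if it is strategy-proof and either anonymous or efficient.

**Fact 3.** *If $f$ is strategy-proof and anonymous, then $q^i(R_{-i})$ depends only on the unordered list of preferences in $R_{-i}$, and not on $i$. Moreover, $|D(R_j,q^i(R_{-i}))|\ge2$ for each $j\ne i$.*

Two menus related by a permutation are equally good for every preference. The valuations $L\mathbf 1_{\{a\}}$ with $L$ large then show that they coincide. For the second claim, let $i$ report $R_j$. Both agents then face the menu $q^i(R_{-i})$, and they receive different objects.

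A preference $R_j$ is **$\delta$-close to** $v$ if $\|w-v\|\le\delta$ for all its indifference vectors $w$. In that case,
$$(a,t)\,R_j\,(b,t')\quad\Longrightarrow\quad v_a-t\ge v_b-t'-\delta.\tag{3}$$

**Lemma 3.** *There is $\kappa\ge1$, depending only on $n$, with the following property. Let $f$ be admissible and $\delta>0$. Let $R_j$ be $\delta$-close to $v^j$ for each $j\ne i$, and let $w\in C(v^{-i})$. Then $q=q^i(R_{-i})$ is finite and $\|q-w\|\le\kappa\delta$.*

*Proof.* Given $v^i$, the *value* of an assignment $\nu$ is $\sum_jv^j_{\nu(j)}$. Since $v^{-i}$ frees every object at $w$,
$$\max\{\text{value of }\nu:\nu(i)=b\}=v^i_b-w_b+\text{a term independent of }b.\tag{4}$$

*Case 1: $f$ is efficient.* Let $i$ report $v^i=w+n\delta\mathbf 1_{\{a\}}$. By (1), the value of the chosen assignment is within $(n-1)\delta$ of the maximum. By (4), $i$ receives $a$. So $q_a$ is finite and $q_a-w_a\le q_b-w_b+n\delta$ for all $b$. As $a$ is arbitrary, $\|q-w\|\le n\delta$.

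*Case 2: $f$ is anonymous.* A *trading cycle* consists of $m\ge2$ distinct agents $j_1,\dots,j_m$ and distinct objects $a_1,\dots,a_m$. Its *weight* is $|\sum_s(v^{j_s}_{a_s}-v^{j_s}_{a_{s+1}})|$, where $a_{m+1}=a_1$. An agent is *$\gamma$-generic* in a list of valuations if every trading cycle containing her has weight above $\gamma\delta$.

For $k=0,\dots,n-1$, we find $\gamma_k$ and $\kappa_k$ such that the conclusion holds with $\kappa_k$ whenever at most $k$ agents fail to be $\gamma_k$-generic in $v^{-i}$. The case $k=n-1$ proves the lemma.

Start from $\gamma_{-1}=\kappa_{-1}=0$, and put $\gamma_k=\gamma_{k-1}+\kappa_{k-1}+n$. There is $\rho>0$, depending only on $n$ and $\gamma_k$, such that every cube $x+[0,\rho\delta]^M$ contains a valuation $v^i$ making $i$ $\gamma_k$-generic in $(v^i,v^{-i})$. This is because each trading cycle through $i$ excludes at most a fraction $2\gamma_k/\rho$ of the cube. Adding such a valuation keeps the other $\gamma_k$-generic agents $\gamma_k$-generic. Put $\Delta=2\rho+2$ and $\kappa_k=n\Delta$.

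Let $J$ be the set of agents who are not $\gamma_k$-generic, with $|J|\le k$, and suppose that the conclusion fails. Then there is a nonempty set $B\subsetneq M$ on which $q$ is finite and such that
$$q_c-w_c>q_a-w_a+\Delta\delta\qquad(a\in B,\ c\notin B).\tag{5}$$
Fix $c\notin B$ and a matching $\mu$ by which $v^{-i}$ frees $c$ at $w$. By (3) and (5), $D(R_j,q)\subseteq B$ for the $|B|$ agents with $\mu(j)\in B$. By Fact 3, each of them demands two objects at $q$. These pairs form $|B|$ edges on $|B|$ vertices, so they contain a cycle. By (3), its weight is at most $n\delta$, so its agents belong to $J$. Hence there is an object $a\in B\cap\mu(J)$. For $k=0$ this is already a contradiction.

Let $k\ge1$. Put $x_a=w_a$ and $x_c=w_c+(\rho+1)\delta$, and take the other coordinates of $x$ sufficiently low. Let $i$ report a $\gamma_k$-generic $v^i\in x+[0,\rho\delta]^M$. At $w$ she demands $c$, so $\mu$, extended by $\mu(i)=c$, has maximum value. At $q$ she demands only $a$, by (5), so $f$ gives her $a$.

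Let $j\in J$, and let $b$ be her object under $f$ at this profile. The induction hypothesis applies to her menu. By (3) and (4), some assignment $\nu$ with $\nu(j)=b$ has value within $(\kappa_{k-1}+1)\delta\le\gamma_k\delta$ of the maximum. This $\nu$ differs from $\mu$ by disjoint trading cycles. Since $\mu$ is optimal, each cycle lowers the value by its weight. All these cycles therefore consist of agents in $J$, and $b\in\mu(J)$.

Thus $f$ gives all objects of $\mu(J)$, including $a$, to agents in $J$. This contradicts the fact that $i$ receives $a$. ∎

A twin with edge $e$, height $H$ and width at most $W$ is $W$-close to $H\mathbf 1_e$. This has two consequences.

**Fact 4.** *Let $W>0$.*

*(i) A twin with height $H$ and width at most $W$ demands only objects in her edge at any $p$ with $\|p\|<H-W$.*

*(ii) Let $f$ be admissible. Suppose that some agents in $R_{-i}$ are twins of width at most $W$ whose edges form a forest, and the others are $W$-close to $0$. Then $\|q^i(R_{-i})\|\le\kappa W$.*

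Part (i) follows from (3). For (ii), approximate the preferences by the valuations $H_j\mathbf 1_{e_j}$ and $0$. At zero prices, any $k\ge1$ of these valuations demand at least $k+1$ objects in total. So Lemma 3 applies with $w=0$.

The last lemma concerns a **two-agent problem of width $L$**, defined as follows. There are agents 1 and 2 and positions $X$ and $Y$. Each type of an agent has a graph $\varphi$, an increasing bijection of $\mathbb R$ of width less than $L$. Every such graph belongs to at least one type of each agent. At a menu $(x,y)$, a type strictly prefers $Y$ if the point is below her graph, and strictly prefers $X$ if it is above. Agent 1 faces a menu $P(\theta_2)\in\mathbb R^2$, and agent 2 faces $Q(\theta_1)\in\mathbb R^2$. We require two properties.

- At each pair of types, the agents receive different positions, each a best one in her menu.
- A type with graph $x\mapsto x+s$ induces a menu with $y-x=s$.

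**Lemma 4.** *In such a problem there are points $P_s,Q_s$, for $|s|<L$, with the following properties.*

*(i) Every type of agent 2 with graph $x\mapsto x+s$ induces $P_s$. The first coordinate of $P_s$ is nonincreasing in $s$.*

*(ii) The graph of each type $\theta_2$ contains $Q_s$ for exactly one $s$, and $P(\theta_2)=P_s$.*

*Both statements also hold with the agents interchanged.*

*(iii) If the allocation between the two agents is always efficient, then $P_s-Q_s$ does not depend on $s$.*

*Proof.* To *join* two ranked points of the plane means to take the graph that is linear between them and has slope one elsewhere. Along this graph, $y-x$ stays between its values at the two points.

For each $s$ and each agent, choose one type with graph $x\mapsto x+s$. Let $P_s=(x_s,y_s)$ and $Q_s=(x'_s,y'_s)$ be the induced menus. Let $\theta_2$ have graph $\psi$, and let $d$ be the value of $y-x$ at $P(\theta_2)$. The chosen type $s$ of agent 1 takes $Y$ if $s>d$ and $X$ if $s<d$. Therefore
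$$Q_s\text{ is on or above }\psi\text{ if }s>d,\quad\text{and on or below }\psi\text{ if }s<d.\tag{6}$$

Suppose that $Q_r$ and $Q_s$ are ranked, with $r<s$. Joining a point slightly below $Q_r$ to a point slightly above $Q_s$ gives a graph that violates (6). So these points are never ranked. Since $y'_s-x'_s=s$, it follows that $x'_s$ is nonincreasing, $y'_s$ is nondecreasing, and both are continuous.

As $\psi$ has width less than $L$, (6) gives $|d|<L$. By continuity, $Q_d$ lies on $\psi$. By monotonicity, $Q_s$ is strictly above $\psi$ for $s>d$ and strictly below it for $s<d$. The same conclusions hold with the agents interchanged.

Suppose that $P(\theta_2)\ne P_d$. The two points differ by a nonzero multiple of $(1,1)$. So $P_s$ and $P(\theta_2)$ are ranked for some $s>d$ close to $d$. Let $\theta_1$ have the graph $\varphi$ that joins $P_s$ to a point slightly below $P(\theta_2)$. Then $\varphi(x)\le x+s$ for all $x$, and $Q(\theta_1)$ satisfies $y-x=s$. At $(\theta_1,\theta_2)$, agent 1 takes $X$.

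If $\psi(x)\le x+d$ for all $x$, then $Q(\theta_1)$ is strictly above $\psi$. Agent 2 then takes $X$ as well, a contradiction. This proves (ii) for such types and, by symmetry, for the corresponding types of agent 1. The type $\theta_1$ constructed above is one of the latter. So for general $\psi$ we have $Q(\theta_1)=Q_s$, which is strictly above $\psi$. Again both agents take $X$. This proves (ii), and (i) follows.

For (iii), let $r<s$ and $\varepsilon>0$. Let agent 1's graph $\varphi$ join $(x_s-\varepsilon,y_r-\varepsilon)$ to $P_s$. Let agent 2's graph $\psi$ join $(x'_s-\varepsilon,y'_r-\varepsilon)$ to $Q_r$. At all four points, $y-x\in[r,s]$. By (ii), the menus are $P_r$ and $Q_s$, so the agents receive $(Y,y_r)$ and $(X,x'_s)$. Efficiency gives
$$y_r+x'_s\ \ge\ \varphi^{-1}(y_r)+\psi(x'_s)\ \ge\ x_s+y'_r-2\varepsilon.$$
Hence $x_r-x'_r=y_r-y'_r\ge x_s-x'_s$. Interchanging the agents gives the reverse inequality. ∎

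### A.2 Proof of Theorems 1 and 2

Let $f$ be admissible, with menus $q^i$. A **tree** is a profile $R_{-i}$ of twins whose edges form a spanning tree of $M$.

**Step 1.** *Consider twins with widths at most $W>0$ and heights above $(\kappa+1)W$.*

*(a) Suppose that all $n$ agents are such twins and their edges form a connected multigraph on $M$. Then each agent on its unique cycle receives an object in her edge.*

*(b) Suppose that $R_{-i}$ is a tree of such twins and $R_j$ is quasilinear. Then $j$ is indifferent between the objects of her edge at $q^i(R_{-i})$.*

*Proof.* Removing an agent on the cycle leaves a tree, so (a) follows from Fact 4.

If $f$ is anonymous, (b) follows from Facts 3 and 4. Suppose that $f$ is efficient, and let $j$ have edge $\{a,c\}$ and graph $x\mapsto x+s$. Let $i$ report the twin with the same edge and height and with graph $x\mapsto x+s'$, where $s'$ is close to $s$. By (a), applied with a slightly larger $W$, the two agents receive $a$ and $c$. By efficiency, $i$ receives $c$ if $s'>s$ and $a$ if $s'<s$. Hence $q^i_c-q^i_a=s$. ∎

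A **$v$-tree** is a tree of quasilinear twins, each of whom is indifferent between the objects of her edge at the prices $v$.

**Step 2.** *There are a reserve set $U$ and $\ell\in\mathbb R^N$, with $\ell=0$ if $f$ is anonymous, such that the following holds. If $L>0$, $\|v\|\le L$, and $R_{-i}$ is a $v$-tree with heights above $2(\kappa+1)L$, then $q^i(R_{-i})$ equals the menu $\hat q^i(R_{-i})$ in (2).*

*Proof.* Fix $L$ and $v$, and use only heights above $2(\kappa+1)L$. Take distinct agents $i,j$ and a nonempty set $K\subsetneq M$. Let the other agents be quasilinear twins who are indifferent on their edges at $v$, with edges forming spanning trees of $K$ and of $M\setminus K$.

Let $i$ and $j$ range over twins with any edge $\{a,c\}$, where $a\in K$ and $c\notin K$. Call $a$ position $X$ and $c$ position $Y$, and measure the payments for them by $x=t_a-v_a$ and $y=t_c-v_c$. Allow all graphs of width less than $L$ in these coordinates. All actual widths are at most $2L$, so Step 1 applies.

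This is a two-agent problem of width $L$. By Step 1(b), $q^i-v$ and $q^j-v$ are constant on $K$ and on $M\setminus K$, so each menu is a point $(x,y)$. The same step shows that a translation by $s$ induces $y-x=s$. By Step 1(a), the objects on the cycle are assigned in one of its two orientations. The cycle crosses between $K$ and $M\setminus K$ exactly at the edges of $i$ and $j$, so these agents get different positions.

If $f$ is efficient, so is the allocation between $i$ and $j$. To see this, subtract $v_{\nu(h)}$ from the term of each agent $h$ in (1). Reversing the orientation of the cycle then changes only the terms of $i$ and $j$.

CLAIM. *All these $v$-trees give $i$ the same menu.*

By Lemma 4(i) with $s=0$, the menu is unchanged when one agent changes her height or edge and the profile remains a $v$-tree. Such moves connect all $v$-trees. Fix an object $o$. An edge not containing $o$ can be replaced by an edge from $o$ to the component that its removal separates from $o$. Repeating this leads to a star centered at $o$. In the star, the owners of $\{o,a\}$ and $\{o,b\}$ can be exchanged: the first moves to $\{a,b\}$, the second to $\{o,a\}$, and the first to $\{o,b\}$. This proves the claim.

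Denote the common menu by $\pi^i(v)$. It does not depend on $L$, since sufficiently high trees qualify for any two values of $L$. By Step 1(b), $\pi^i(v)\in v+\mathbb R\mathbf 1$. Adding a constant to $v$ does not change $\pi^i(v)$.

Let $s>0$ and $c\in M$. Apply Lemma 4(i) with $K=M\setminus\{c\}$, taking $L$ and the heights large. This gives
$$\pi^i_b(v+s\mathbf 1_{\{c\}})\le\pi^i_b(v)\qquad(b\ne c).$$
Given $v$ and $v'$, let $b$ minimize $v'_b-v_b$. Up to a constant, $v'$ is obtained from $v$ by raising coordinates other than $b$. So $\pi^i_b(v')\le\pi^i_b(v)$, and the range of $\pi^i$ is unranked.

If $f$ is efficient, Lemma 4(iii) shows that raising a coordinate of $v$ leaves $\pi^i(v)-\pi^j(v)$ unchanged. Hence $\pi^i=\pi^1+\ell_i\mathbf 1$ for constants $\ell_i$. If $f$ is anonymous, this holds with $\ell=0$ by Fact 3. By Fact 2, choose $U$ whose boundary contains the range of $\pi^1$.

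Finally, in a $v$-tree each agent demands exactly her edge at $v$, by Fact 4(i). So $C(R^\ell_{-i})=C(R_{-i})=v+\mathbb R\mathbf 1$, and $\hat q^i(R_{-i})=\pi^1(v)+\ell_i\mathbf 1=\pi^i(v)$. ∎

Fix this $U$ and $\ell$, and let $g$ be a $(U,\ell)$-MWEP mechanism. It is admissible, and its menus are $\hat q^i$.

**Step 3.** *If $R_{-i}$ is a tree with widths less than $W$ and a common height $H>2n(\kappa+1)W$, then $q^i(R_{-i})=\hat q^i(R_{-i})$.*

*Proof.* We use induction on the number of twins who are not quasilinear, for all $i$ simultaneously. If there is none, $R_{-i}$ is a $v$-tree with $\|v\|\le nW$, and Step 2 applies.

Otherwise, let $j$ be any twin who is not quasilinear, and let $\{a,c\}$ be her edge. Fix the agents other than $i$ and $j$. Let $i$ and $j$ range over the twins with edge $\{a,c\}$, height $H$ and width less than $W$. By Step 1, each of $f$ and $g$ defines a two-agent problem of width $W$. The points $P_s$ and $Q_s$ come from trees with fewer twins who are not quasilinear, so they are the same for $f$ and $g$. By Lemma 4(ii), $q^i(R_{-i})$ and $\hat q^i(R_{-i})$ agree at $a$ and $c$.

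Thus the two menus agree at both ends of each edge that is not quasilinear. By Step 1(b), they have the same price difference across every other edge. Since the tree is connected, they are equal. ∎

Now fix a profile $R^*$. Call $R_{-i}$ a **$(k,W,H)$-profile** if it consists of $k$ *original* agents $j$, with $R_j=R_j^*$, and $n-1-k$ twins of height $H$ and width less than $W$ whose edges form a forest.

**Step 4.** *For each $W>0$ there is $\beta(W)$, independent of $i$, $k$ and $H$, such that $\hat q^i(R_{-i})\in[-\beta(W),\beta(W)]^M$ for every $(k,W,H)$-profile.*

*Proof.* Let $p=q^U(R^\ell_{-i})$. Shifting by a fee preserves the edge, height and width of a twin. Let $\Phi(t)$ be the maximum of $t+W$ and all the numbers $V^{(R^*)^\ell_j}(b,(a,t))$. Then $\Phi$ is an increasing bijection of $\mathbb R$.

Let $B$ consist of the $m$ cheapest objects at $p$, where $1\le m<n$, and let $t$ be the highest price in $B$. Suppose that all other prices exceed $\Phi(t)$. Then every original agent, and every twin whose edge meets $B$, demands only objects in $B$. At most $n-m-1$ edges of a forest avoid $B$. So at least $m$ agents demand only objects in $B$, contradicting $p\in C(R^\ell_{-i})$.

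Therefore $\max p\le\Phi^{n-1}(\min p)$. Fix $p^0\in\partial U$. As $p$ and $p^0$ are not ranked, $\min p\le\max p^0$ and $\max p\ge\min p^0$. These three inequalities bound $p$. ∎

Call a preference **bounded** if it is $\delta$-close to $0$ for some $\delta$.

**Step 5.** *Suppose that $f$ is efficient or that every $R_j^*$ is bounded. Then $q^i(R^*_{-i})=\hat q^i(R^*_{-i})$ for all $i$.*

*Proof.* Choose $W_{n-1}>0$. In the bounded case, take it so large that each $R^*_j$ is $W_{n-1}$-close to $0$. Put $W_{k-1}=W_k+2\beta(W_k)+1$ for $k=n-1,\dots,1$, and let $\beta=\beta(W_0)$. Let $\beta'\ge W_0$ bound the spreads of the vectors $V^{R^*_j}(\cdot,(a,t))$ with $|t|\le\beta$. Fix
$$H>\max\{2n(\kappa+1)W_0,\ 2\beta+W_0,\ n\beta'\}.$$
We show by induction on $k$ that the menus of $f$ and $g$ agree at all $(k,W_k,H)$-profiles. The case $k=0$ is Step 3, and $k=n-1$ is the desired conclusion.

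Let $k\ge1$, and suppose that $q=q^i(R_{-i})$ differs from $\hat q=\hat q^i(R_{-i})$. The forest has $k+1\ge2$ components. Take an object at which the menus differ and an object in another component.

CLAIM 1. *These objects can be labeled $a$ and $c$ so that some twin $R_i$ with edge $\{a,c\}$, height $H$ and width less than $W_{k-1}$ strictly prefers $(c,\hat q_c)$ to $(a,\hat q_a)$ but does not demand $c$ at $q$.*

If one of the two objects has infinite price in $q$, call it $c$. If both prices are finite and the two menus have different price differences, label the objects so that $q_c-q_a>\hat q_c-\hat q_a$. In these cases, use a translation by slightly more than $\hat q_c-\hat q_a$. In the remaining case, $(q_a,q_c)$ and $(\hat q_a,\hat q_c)$ are ranked. Join a point slightly below the first to a point slightly above the second. In all cases the width can be kept below $2\beta(W_k)+1$. This proves Claim 1.

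Let $R=(R_i,R_{-i})$. Its twin edges still form a forest. For an original agent $j$, $R_{-j}$ is a $(k-1,W_{k-1},H)$-profile. By the induction hypothesis,
$$f_j(R)\text{ is a best bundle in the menu }\hat q^j(R_{-j}).\tag{7}$$

CLAIM 2. *At $R$, the mechanism $f$ gives each twin an object in her edge.*

In the bounded case, this follows from Fact 4. Suppose that $f$ is efficient. By (7) and Step 4, the vector $V^{R_j}(\cdot,f_j(R))$ of an original agent has spread at most $\beta'$. For a twin with edge $e$, this vector differs from $H\mathbf 1_e$ by a vector of spread at most $\beta'$. Since the edges form a forest, some assignment keeps every twin in her edge. If $f(R)$ did not, that assignment would raise (1) by at least $H-n\beta'>0$. This proves Claim 2.

By the two claims, $i$ receives $a$. Let $K$ be the component of $c$ in the forest of $R_{-i}$. Exactly $|K|-1$ twins have their edges in $K$, and all other twins receive objects outside $K$. So some original agent $j$ receives an object $b\in K$.

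By (7) and Lemma 2, there is an assignment that gives $b$ to $j$ and gives every agent $h$ an object in $D(R_h,\hat q^h(R_{-h}))$. By Step 4 and Fact 4(i), this assignment keeps every twin in her edge. By Claim 1, it gives $c$ to $i$. It therefore gives objects of $K$ to $i$, to $j$ and to $|K|-1$ further agents, which is impossible. ∎

**Step 6.** *Completing the proof.*

If $f$ is efficient, Step 5 shows that all its menus are given by (2). Together with the observations following Lemma 2, this proves Theorem 2.

Let $f$ be anonymous, and take any $R_{-i}$ and $R'_{-j}$. We make these preferences bounded by changing the scale of money. Let $\Psi(t)$ be the maximum of $t+1$ and all valuations $V(b,(a,t))$ of these finitely many preferences. It is an increasing bijection, and its iterates $\Psi^m(0)$ tend to $\pm\infty$ as $m\to\pm\infty$. Let $\sigma$ be the piecewise linear increasing bijection with $\sigma(\Psi^m(0))=m$ for $m\in\mathbb Z$. Then $\sigma(\Psi(t))\le\sigma(t)+2$ for all $t$.

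Relabel every payment $t$ as $\sigma(t)$, in both preferences and outcomes. This turns $f$ into another strategy-proof and anonymous mechanism on $(\mathcal R^C)^n$, and the given preferences become $2$-close to $0$. Apply Steps 1–5 to this mechanism, for which $\ell=0$. The two relabeled menus lie on their respective curves $C(\cdot)$ and on the boundary of one reserve set. Undoing the relabeling shows that $q^i(R_{-i})\in C(R_{-i})$, and that $q^i(R_{-i})$ and $q^j(R'_{-j})$ are not ranked.

The set of all menus of $f$ is thus unranked. By Fact 2, it lies in the boundary of a reserve set $U'$. Hence $q^i=q^{U'}$ for all $i$, and $f$ is a $U'$-MWEP mechanism. This proves that statement 1 of Theorem 1 implies statement 4.

Statement 4 implies statements 1 and 2, since $p^U(R)$ is Walrasian and does not depend on the agents' names. Statement 2 implies statement 3, since no envy gives ETE and, by (1), efficiency. Finally, assume statement 3. By Theorem 2, $f$ is $(U,\ell)$-MWEP. When all valuations are zero, all prices are equal, so ETE forces all fees to equal some $\lambda$. Then $f$ is a $(U+\lambda\mathbf 1)$-MWEP mechanism. ∎

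### A.3 Proof of Theorem 3

The "if" part follows from Lemma 2. Let $f$ be strategy-proof and envy-free on $(\mathcal R^\Omega)^n$. Given the others' reports, an agent pays the same for identical objects, so we define menus class by class.

Every object is demanded by someone at each point of $C(R_{-i})$. Hence $C(R_{-i})\subseteq\Omega$. Suppose that $f_i(R)=(b,t)$, and let $p$ be the vector of payments for the objects in $f(R)$. Take $q'\in C(R_{-i})$ with $q'_b=t$. No envy and Lemma 1(i) give
$$p\le q'\quad\text{and hence}\quad b\in D(R_i,q').\tag{8}$$

We first show that $q^i(R_{-i})\in C(R_{-i})$. Let $i$ report the preference whose curve is $C(R_{-i})$. Write her bundle as $(a,q_a)$ with $q\in C(R_{-i})$. By strategy-proofness, each bundle $(b,t)$ in her menu has $t\ge q_b$.

Now fix a class $K$ and let her report the valuation $q+\varepsilon\mathbf 1_K$, which lies in $\Omega$ for small $\varepsilon>0$. Her bundle $(b,t)$ is at least as good as $(a,q_a)$, so $t\le q_b+\varepsilon$. The menu has finitely many bundles, so $t=q_b$ when $\varepsilon$ is small. By (8), $b\in K$. As $K$ was arbitrary, her menu is $q$.

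Next, at any profile $R$, (8) gives $p\le q^i(R_{-i})$ for each $i$, with equality at her own object. So the menus of two agents at the same profile are never ranked.

Let $q=q^i(R_{-i})$, and let $R_0\in\mathcal R^\Omega$ have $q$ as an indifference vector. Put $R_i=R_0$. Then $q\in C(R_{-j})$ for every $j$, because $i$ can take the place of $j$ in any matching at $q$. The menu of $j$ lies on this curve and is not ranked with $q$, so it equals $q$. Replacing the remaining preferences by $R_0$ one at a time shows that all menus at $(R_0,\dots,R_0)$ equal $q$.

Suppose that two menus satisfy $q\ll q'$. Extend the segment between them by rays in the directions $-\mathbf 1$ and $\mathbf 1$. This is a curve in $\Omega$, and it defines a preference $R_0$. The menus at $(R_0,\dots,R_0)$ then equal both $q$ and $q'$, a contradiction. So the set of all menus is unranked, and Fact 2 and Lemma 2 complete the proof. ∎
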